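\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\cT{{\cal T}}
\def\cG{{\cal G}}
\def\bE{{\bf E}}
\def\sh{{\sf h}}

\begin{document}
\title{Conductance quantization in odd disordered chains at arbitrary charging energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a finite chain with inversion-symmetric off-diagonal disorder and a Coulomb charging energy, coupled to two wide-band leads. We prove that at half filling the zero-temperature Kubo conductance of a chain with an odd number of sites is exactly $2e^2/h$, for every disorder configuration, contact strength and charging energy. For even chains it tends to zero with the contact strength. No Fermi-liquid hypothesis is made. The proof rests on a form of the Friedel sum rule that is exact at finite temperature, and on a loop representation. Together they show that the leads always screen the spin of the sample.
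\end{abstract}

\maketitle

Disorder generically localizes the electronic states of a one-dimensional system,\cite{Anderson,Mott} but the band center of a chain with random hopping is exceptional.\cite{Theodorou} Zeng and Claro\cite{Zeng} found the condition for such a chain to transmit perfectly when attached to leads. For noninteracting electrons it holds in every inversion-symmetric sample with an odd number of sites, so that the conductance is $2e^2/h$. They expected the rule to survive electron-electron interactions, on the grounds that a self-energy only shifts and splits the resonance.

There is good evidence for this expectation. Oguri\cite{Oguri} obtained perfect transmission through odd Hubbard chains, assuming that the self-energy is regular and real at the Fermi level. Sim {\it et al.}\cite{Sim} obtained it from charge neutrality and the Friedel sum rule, whose standard derivations\cite{Langer} make the same assumption. It has been confirmed numerically for the three-site Hubbard chain\cite{Hewson} and for spinless chains,\cite{Molina} and Bethe ansatz solutions exist for a single level and for special arrays of parallel dots.\cite{Bethe} The Fermi-liquid assumption is a real restriction, however. Multilevel dots can keep an unscreened spin, and the usual sum rule then fails.\cite{Logan} We know of no earlier proof of the even-odd rule for chains of arbitrary length at arbitrary interaction strength.

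Here we give such a proof when the interaction is a charging energy. We first derive an exact relation between the conductance and the time-averaged charges of the sample. Combined with spin rotation symmetry, it forces the time-averaged spin to take quantized values. A geometric argument then excludes every value but zero, and particle-hole symmetry fixes the conductance. The coupling $\Gamma$ to the leads is taken independent of energy. The disorder is arbitrary apart from its symmetry.

The sample consists of the sites $1,\dots,N$, with $N\ge2$, and each lead has $\Lambda$ sites. The Fermi energy is zero, and the Hamiltonian is $H=H_0+W$, with
\begin{align}
H_0&=-\sum_\sigma\sum_{i=1-\Lambda}^{N+\Lambda-1}
t_i\,(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm H.c.}),\nonumber\\
W&=\frac12\sum_{i,j=1}^{N}U_{ij}(\hat n_i-1)(\hat n_j-1).
\label{H}
\end{align}
Here $\hat n_i=\hat n_{i\uparrow}+\hat n_{i\downarrow}$, and the hoppings $t_i=t_{N-i}>0$ inside the sample are arbitrary. The real symmetric matrix $U$ is positive semidefinite and satisfies
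\begin{equation}
U_{ij}=U_{N+1-i,j}.\label{U}
\end{equation}
The main example is the charging energy $W=E_C(\sum_i\hat n_i-N)^2$ with any $E_C\ge0$. One may add the charging energy of any symmetric part of the sample, including a Hubbard term on the central site.

In the leads $t_i=D$, and the contacts are $t_0=t_N=\sqrt{\Gamma D/2}$, with $\Gamma>0$. The wide-band limit is $\Lambda\to\infty$ followed by $D\to\infty$, at fixed temperature $T=1/\beta$. It is always taken first. Let $X=(N_{\rm R}-N_{\rm L})/2$ be half the difference of the particle numbers in the leads. The Kubo conductance at the Matsubara frequency $\omega_n=2\pi nT$, $n\ge1$, is
\begin{equation}
\cG(\omega_n)=\frac{2e^2}{h}g_n,\quad
g_n=\pi\omega_n\!\int_0^\beta\! d\tau\,e^{i\omega_n\tau}\langle X(\tau)X\rangle .
\label{Kubo}
\end{equation}
It is the ratio of the symmetrized current to a small bias switched on as $e^{\omega_nt}$. We shall prove that
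\begin{equation}
\lim_{\omega_n\to0}\cG(\omega_n)=\frac{2e^2}{h};\qquad N\ {\rm odd}.
\label{main}
\end{equation}
The integer $n$ may vary in any way in this limit. In particular one may send $T\to0$ first, which defines the zero-temperature dc conductance.

We pass to the orbitals $(c_i\pm c_{N+1-i})/\sqrt2$, assigning the central site of an odd chain to the even parity. Then $H_0$ splits into four half-chains, or channels, $a=(p,\sigma)$ with $p=\pm$. We number their sites outward from the center, so that $x=1,\dots,M_p$ lie in the sample. For odd $N$ we have $M_\pm=(N\pm1)/2$, and the half-chains have no diagonal terms. For even $N$ we have $M_\pm=N/2$, and the first site has energy $\mp t_{N/2}$. Let $Q_a$ be the number of electrons of channel $a$ in the sample, and let $d_a$ annihilate an electron on its contact site $x=M_p$.

By Eq.~(\ref{U}), $W$ depends only on the spin-summed occupations of the new orbitals. Hence $H$ conserves the particle number of each channel, and it is invariant under spin rotations of each parity separately. All hopping matrix elements are negative and join nearest neighbors on open chains. The expansion of $Z={\rm Tr}\,e^{-\beta H}$ in the hopping therefore has positive terms. It defines a probability measure on periodic histories of the occupation numbers, in which a history has weight $e^{-\int d\tau\,({\rm diagonal\ energy})}$ times the product of the amplitudes of its hops. We write ${\rm Pr}$ and $\bE$ for probability and expectation in this measure, which is invariant under time translations.

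We need a few facts about the wide-band limit. Let $\sh$ be the one-particle Hamiltonian of a channel, $\sh_S$ its sample block, and $M=M_p$. In the upper half plane the sample block of the resolvent of $\sh$ tends to
\begin{equation}
G(z)=\left(z-\sh_S+\tfrac i2\Gamma|M\rangle\langle M|\right)^{-1}.
\label{G}
\end{equation}
This has no real poles, since no eigenvector of $\sh_S$ vanishes at the end site. The spectral measure of site $x$ thus converges weakly to the density $\Gamma|G_{xM}(E)|^2/2\pi$. At large $|E|$ this density is $O(E^{-2})$ for every $x$. For $x=1$ it is of exact order $E^{-2M}$, because $1/G_{1M}$ is a polynomial of degree $M$.

By H\"older's inequality for trace norms, a time-ordered thermal average is bounded by the product of the norms of its factors. Such averages of sample operators converge in the wide-band limit. For $W=0$ this follows from Eq.~(\ref{G}) and Wick's theorem. In general it follows from the series in $W$, whose $j$th term is bounded by a constant times $(\beta\kappa)^j/j!$, where $\kappa=\|W\|$.

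We now derive the sum rule. Integrating out the leads adds to the action of each channel the term $\iint d^\dagger_a(\tau)\Delta(\tau-\tau')d_a(\tau')$. For infinite leads the level width is $\Gamma\sqrt{1-E^2/4D^2}\le\Gamma$. So $\Delta$ is dominated by, and converges to,
\begin{equation}
\Delta_\infty(\tau)=-\frac{\Gamma T}{2\sin\pi T\tau}.
\end{equation}
Suppose that $\Delta$ is multiplied by a smooth periodic matrix $F(\tau,\tau')$ acting on the channel index, with $F(\tau,\tau)=1$. Then $Z$ is multiplied by
\begin{equation}
\Big\langle\cT\exp\Big[-\iint d^\dagger(\tau)\,\Delta\,(F-1)\,d(\tau')\Big]\Big\rangle ,
\label{F}
\end{equation}
where $\cT$ orders in time. The kernel $\Delta(F-1)$ is bounded uniformly in $D$. By the H\"older bound and dominated convergence, we may take the wide-band limit of Eq.~(\ref{F}) term by term, replacing $\Delta$ by $\Delta_\infty$.

For $0\le w<1$ put $\zeta=e^{-2\pi iT\tau}$, $\rho=w^2$, and
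\begin{equation}
b(\tau)=\frac{\zeta-w}{1-w\zeta},\qquad
k(\tau)=\frac{\sqrt{T(1-\rho)}\,e^{-i\pi T\tau}}{1-w\zeta}.
\end{equation}
Direct substitution gives $|b|=1$, $k/b=k^*$, $\dot b/b=-2\pi i|k|^2$, and
\begin{equation}
\Delta_\infty(\tau-\tau')\,[b(\tau)-b(\tau')]=i\Gamma\,k(\tau)k(\tau').
\label{rank}
\end{equation}
The same rank-one property of the Cauchy kernel underlies Sato's formula for tau functions.\cite{Segal} The function $P=|k|^2$ is the Poisson kernel, with $\int_0^\beta P\,d\tau=1$. We use it to define time averages
\begin{equation}
\bar Q=\int_0^\beta d\tau\,P(\tau)Q(\tau)
\end{equation}
over the scale $\ell=\beta(1-\rho)$. Note that $P\le4/\ell$ and $\int|\dot P|\,d\tau\le8/\ell$.

We apply Eq.~(\ref{F}) twice. Write $d[f]=\int f(\tau)d(\tau)\,d\tau$ and $d^\dagger[f]=\int f(\tau)d^\dagger(\tau)\,d\tau$, and set
\begin{equation}
A_a=-i\Gamma\,d_a^\dagger[k]\,d_a[k^*],\quad
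B_a=i\Gamma\,d_a^\dagger[k^*]\,d_a[k].
\end{equation}
First, in channel $a$, multiply every hop into the sample by $b(\tau)$ and every hop out of it by $1/b(\tau)$. Since $Q_a$ is an integer, a history acquires the factor $\exp(-\int Q_a\,\dot b/b)=e^{2\pi i\bar Q_a}$. This operation corresponds to $F=b(\tau)/b(\tau')$, and by Eq.~(\ref{rank}) the exponent in Eq.~(\ref{F}) is $A_a$. The inverse operation in another channel $a'$ gives $B_{a'}$. Under time ordering $A_a^2=B_{a'}^2=0$, so
\begin{equation}
\bE\,e^{2\pi i(\bar Q_a-\bar Q_{a'})}
=\langle\cT(1+A_a)(1+B_{a'})\rangle .
\label{gauge}
\end{equation}

Second, let $X_{aa'}=\frac12\sum_{\rm lead}(c_a^\dagger c_{a'}+{\rm H.c.})$ and $\varphi=\alpha b+\alpha'b^*$, and consider $\langle\cT\exp(i\int\dot\varphi X_{aa'})\rangle$. The operator $X_{aa'}$ commutes with the Hamiltonian of the isolated leads, and $\varphi$ is periodic. A time-dependent rotation of the two leads therefore turns this average into Eq.~(\ref{F}), with $F=\exp\{\frac i2[\varphi(\tau)-\varphi(\tau')]\sigma_x\}$, where $\sigma_x$ exchanges $a$ and $a'$.

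We extract the coefficient of $\alpha\alpha'$. By Eq.~(\ref{rank}) and its conjugate, the part of the exponent that is linear in $\varphi$ is
\[
\tfrac12\Gamma\left(\alpha\,d^\dagger[k]\sigma_xd[k]
-\alpha'\,d^\dagger[k^*]\sigma_xd[k^*]\right).
\]
In the product of its two terms, those monomials that conserve both particle numbers sum to $\frac14(A_aB_{a'}+A_{a'}B_a)$. The others have zero average. The quadratic part of the exponent contributes $\frac14(A_a+B_a+A_{a'}+B_{a'})$, because $|b(\tau)-b(\tau')|^2=2-b(\tau)/b(\tau')-b(\tau')/b(\tau)$. The total is
\[
\tfrac14\left[(1+A_a)(1+B_{a'})+(1+A_{a'})(1+B_a)-2\right].
\]
Comparison with Eq.~(\ref{gauge}) yields
\begin{align}
&\iint\dot b(\tau)\dot b^*(\tau')
\langle\cT X_{aa'}(\tau)X_{aa'}(\tau')\rangle\nonumber\\
&\hspace{3cm}=\bE\sin^2\pi(\bar Q_a-\bar Q_{a'}).
\label{key}
\end{align}

Up to a sign, $X$ is the sum over $\sigma$ of $X_{aa'}$ with $a=(+,\sigma)$ and $a'=(-,\sigma)$. Cross terms between the two spins vanish by channel conservation. Inserting $b=-w+(1-\rho)\sum_{n\ge1}w^{n-1}\zeta^n$, we obtain
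\begin{align}
\tilde g(\ell)&\equiv(1-\rho)^2\sum_{n\ge1}n\rho^{n-1}g_n\nonumber\\
&=\bE\sin^2\pi(\bar Q_{+\uparrow}-\bar Q_{-\uparrow}).
\label{Friedel}
\end{align}
The Lehmann representation shows that $g_n\ge0$ and that $ng_n$ is nondecreasing in $n$. Power series with nonnegative coefficients that converge for all $\rho<1$ also converge coefficientwise. So each $g_n$ has a wide-band limit, and these limits obey Eq.~(\ref{Friedel}). This is a Friedel sum rule valid at any temperature and interaction strength, with fluctuating phase shifts $\pi\bar Q_a$.

Equation (\ref{key}) also constrains the spin. Fix a parity $p$ and let $m=Q_{p\uparrow}-Q_{p\downarrow}$, so that $|m|\le M$. For $a=(p,\uparrow)$ and $a'=(p,\downarrow)$, the operator $X_{aa'}$ is the $x$ component of the lead spin. By symmetry we may replace it by the $z$ component, which in each history equals a constant minus $m/2$. With $\mu_n=\bE|T\int m\zeta^nd\tau|^2$ this gives
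\begin{equation}
\bE\sin^2\pi\bar m=\pi^2(1-\rho)^2\sum_{n\ge1}n^2\rho^{n-1}\mu_n .
\end{equation}
Parseval's identity gives $\mu_0+2\sum_{n\ge1}\mu_n\le M^2$. Integrating with the measure $d\rho/(1-\rho)$, we find
\begin{equation}
\int_0^\beta\frac{d\ell}{\ell}\,\bE\sin^2\pi\bar m\le\frac{\pi^2M^2}{2}.
\label{quant}
\end{equation}
Thus $\bar m$ is close to an integer on most time scales. A nonzero integer would describe an unscreened spin. We shall exclude it by proving that
\begin{equation}
V_p(\ell)\equiv\bE\,\bar m^2\to0\quad{\rm as}\ \ell\to\infty,
\label{screen}
\end{equation}
uniformly in $\beta\ge\ell$. Note that $V_p=\mu_0+2\sum_{n\ge1}\rho^n\mu_n$ is nonincreasing in $\ell$.

We use a loop representation of the kind familiar from quantum chains and double dimers.\cite{Aizenman,Kenyon} Take finite leads, and fix the history of the spin-summed occupations of parity $p$, together with the whole history of the other parity. On the space-time cylinder draw a vertical line wherever a site is singly occupied. A hop changes the occupations of two neighboring sites by one, so exactly two line ends occur there. Join them by a horizontal segment. The result is a finite family of disjoint simple closed curves $\gamma$.

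Orient a line upward if its electron has spin up, and downward otherwise. A hop either moves a spin to the neighboring site, or creates or destroys a pair of opposite spins. The allowed spin histories are therefore exactly the orientations of the loops. They all have the same weight.

View the cylinder as a planar annulus whose outer edge is $x=0$. Let $I_\gamma$ be the set of times at which the contact point $x=M+\frac12$ lies inside $\gamma$. Now $m(\tau)$ is the signed number of lines crossed between $x=0$ and the contact. Hence
\begin{equation}
m(\tau)=\sum_\gamma\epsilon_\gamma1_{I_\gamma}(\tau),\qquad
\bar m=\sum_\gamma\epsilon_\gamma q_\gamma,
\label{loops}
\end{equation}
where $q_\gamma=\int_{I_\gamma}P\,d\tau$ and, given the loops, the $\epsilon_\gamma$ are independent fair signs. Any two of the sets $I_\gamma$ are nested or disjoint. A time belongs to at most $M$ of them, so $\sum_\gamma q_\gamma\le M$. It belongs to none if it is {\it empty}, by which we mean $Q_{p\uparrow}=Q_{p\downarrow}=0$. Averaging over the signs gives
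\begin{align}
V_p&=\bE\sum_\gamma q_\gamma^2,\nonumber\\
2\,\bE\sin^2\pi\bar m&=\bE\Big[1-\prod_\gamma\cos2\pi q_\gamma\Big].
\label{signs}
\end{align}

Two local estimates are needed. They say that empty times recur, and that $m$ changes by one unit at a time. Fix any unit of time, and let $C$ denote constants that may depend on the sample and on $\Gamma$, but not on $\beta$. For integers $R\ge3$, for $0<s\le\frac12$ and for $\beta>2R+2$, we claim that
\begin{align}
{\rm Pr}(\mbox{none of $\pm1,\dots,\pm R$ is empty})&\le\frac{C(\ln R)^C}{R},\label{E1}\\
{\rm Pr}(|m(s)-m(0)|\ge2)&\le Cs^2\ln^2s.\label{E2}
\end{align}
Both are bounds on the upper limit as $\Lambda,D\to\infty$. To prove them we switch off $W$ during $-1<\tau<1$. This changes the weight of each history by a factor between $e^{-2\kappa}$ and $e^{2\kappa}$.

For Eq.~(\ref{E1}), let $c_1,\dots,c_{2M}$ be the sample modes of parity $p$. Let $\Pi=\prod_ic_ic_i^\dagger$ project on their empty state, put $\Pi'=1-\Pi$, and define
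\[
Y=Z^{-1/2}e^{-H_0}\,\Pi'(e^{-H}\Pi')^{R-1}e^{-(\beta/2-R)H}.
\]
The probability in Eq.~(\ref{E1}) is at most $e^{2\kappa}\|Y\|_2^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Consider also the event that $0$ is empty while $\pm1,\dots,\pm R$ are not. Its translates by $1,\dots,R$ are disjoint, so its probability is at most $1/R$. Therefore
\[
\|c_1^\dagger\cdots c_{2M}^\dagger Y\|_2^2=\|\Pi Y\|_2^2\le e^{2\kappa}/R .
\]

Since $\sh$ is tridiagonal, $|x\rangle=\pi_x(\sh)|1\rangle$ for $x\le M$, with fixed polynomials $\pi_x$ of degree $x-1$. For $E\ge1$, a polynomial of degree less than $M$ with unit coefficient vector has norm at least $E^{1-M}/C$ in $L^2[E,E+1]$. Project the sample orbitals on this energy interval. By the lower bound on the spectral density of site $1$, their Gram matrix is at least $E^{-4M}/C$ for large $\Lambda$ and $D$. Inverting it gives annihilation operators $u_i$, built from energies in $[E,E+1]$, with $\{u_i,c_j^\dagger\}=\delta_{ij}$ and $\|u_i\|\le CE^{2M}$. Moving $u_i$ through $e^{-H_0}$ and using H\"older's inequality gives $\|u_iY\|_2\le e^{\kappa-E}\|u_i\|$. We now apply the identity
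\[
u_{2M}\cdots u_1\,c_1^\dagger\cdots c_{2M}^\dagger=\prod_i(1-c_i^\dagger u_i)
\]
to $Y$. Every term on the right except $1$ ends in some $u_i$, so
\[
\|Y\|_2\le CE^C(R^{-1/2}+e^{-E}).
\]
The choice $E=\ln R$ proves Eq.~(\ref{E1}).

For Eq.~(\ref{E2}), let $f_i$ run over the operators $c_{x\uparrow}$ and $c^\dagger_{x\downarrow}$ with $x\le M$, so that $m+M=\sum_if_i^\dagger f_i$. By spin symmetry it suffices to treat a decrease of $m$. Two distinct modes $i,j$ are then occupied at time $0$ and vacant at time $s$. For given $i,j$, the probability of this is at most $e^{2\kappa}$ times
\begin{equation}
Z^{-1}{\rm Tr}\,[e^{-(\beta-2)H}e^{-H_0}\,O\,e^{-H_0}],
\label{window}
\end{equation}
where $O=(f_jf_if_i^\dagger f_j^\dagger)(s)\,f_i^\dagger f_j^\dagger f_jf_i$ and the evolution is generated by $H_0$. All the operators $f^\dagger$ and $f^\dagger(s)$ anticommute. We may therefore replace the two creation operators at time $0$ by $\delta_i$ and $\delta_j$, where $\delta_i=f_i^\dagger-f_i^\dagger(s)$.

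Expand $O$ by Wick's theorem about a Fermi sea of $H_0$. The contraction of a $\delta$ with an $f^\dagger(s)$ or with the other $\delta$ vanishes by conservation of the spin component $S^z$. Its contraction with an $f$ or $f(s)$ is at most
\[
\max_{x\le M}\langle x|1-e^{-s|\sh|}|x\rangle\le Cs|\ln s|,
\]
by the $E^{-2}$ decay of the spectral densities. All other contractions are at most $1$. In a normal-ordered remainder, move the quasiparticle annihilators through the right factor $e^{-H_0}$ in Eq.~(\ref{window}), and the creators through the left one. Each is damped by $e^{-|\sh|}$. Its norm is then at most $1$, and at most $\sup_{E\ge0}e^{-E}(e^{sE}-1)\le s$ if it comes from a $\delta$. By H\"older's inequality the normalized trace is at most $e^{2\kappa}$ times the product of these norms. Each $\delta$ thus supplies its own factor $Cs|\ln s|$ in every term, which proves Eq.~(\ref{E2}).

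We can now prove screening. For an integer $K$, call a time $\tau$ {\it good} if (i) one of $\tau+1,\dots,\tau+R$ is empty, and (ii) on each step of the grid $\tau+j/K$, $0\le j\le RK$, at most one of the indicators $1_{I_\gamma}$ has different values at the two ends. By Eq.~(\ref{E1}) and translation invariance, (i) fails with a probability that tends to zero as $R\to\infty$. A sum of two or more independent fair signs has modulus at least $2$ with probability at least $1/4$. So by Eqs.~(\ref{loops}) and (\ref{E2}), (ii) fails with probability at most $CRK^{-1}\ln^2K$. Given $\varepsilon>0$, choose first $R\ge1/\varepsilon$ and then $K$ so that a given time is bad with probability at most $\varepsilon$. Put
\[
\eta=\frac1{32RK},\qquad \ell_0=64R^2K .
\]

Let $\ell\ge\ell_0$, and measure sets of times with $P\,d\tau$. Suppose that in some loop configuration
\begin{equation}
\int_{\rm bad}P\,d\tau\le\frac18,\qquad
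\prod_\gamma\cos2\pi q_\gamma\ge\cos2\pi\eta .
\label{typical}
\end{equation}
We show that then $q_\gamma\le\eta$ for all $\gamma$. The second condition places every $q_\gamma$ within $\eta$ of $0$, $\frac12$ or $1$, and makes the number near $\frac12$ even. If some $q_\gamma$ exceeds $\eta$, there are two possibilities.

The first is that one set $I_\gamma$ has measure near $1$, or that two disjoint ones have measure near $\frac12$. Let $J$ be the complement of this set or of their union. It contains all empty times, so the grid starting at any good time meets $J$. The second possibility is that two nested sets $I_{\gamma'}\subset I_\gamma$, belonging to different loops, have measure near $\frac12$. Let $J=I_\gamma\setminus I_{\gamma'}$. The grid starting at a good time in $I_{\gamma'}$ must leave both sets by (i), and it cannot leave both in one step by (ii). So it too meets $J$.

In either case $J$ has measure at most $2\eta$, and its translates by $-j/K$, $1\le j\le RK$, cover a set of measure at least $\frac12-\eta-\frac18>\frac14$. But a translation by at most $R$ changes a measure by at most $R\int|\dot P|\le8R/\ell$. The translates therefore cover at most $RK(2\eta+8R/\ell)\le3/16$, a contradiction.

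Thus $\sum_\gamma q_\gamma^2\le M\eta$ when Eq.~(\ref{typical}) holds, and $\sum_\gamma q_\gamma^2\le M$ always. Markov's inequality and Eq.~(\ref{signs}) give, for $\ell\ge\ell_0$,
\begin{equation}
V_p(\ell)\le M\Big[\eta+8\varepsilon+\frac{\bE\sin^2\pi\bar m}{\sin^2\pi\eta}\Big].
\end{equation}
Define $\ell_1$ by $\ln(\ell_1/\ell_0)=\pi^2M^2/(\varepsilon\sin^2\pi\eta)$. It does not depend on $\beta$. If $\beta\ge\ell_1$, Eq.~(\ref{quant}) shows that the last term in the bracket is at most $\varepsilon$ for some $\ell$ in $[\ell_0,\ell_1]$. Since $V_p$ is nonincreasing, $V_p(\ell)\le10M\varepsilon$ whenever $\ell_1\le\ell\le\beta$. This proves Eq.~(\ref{screen}).

It remains to fix the charges. Let $N$ be odd, and put $\xi_{p\sigma}=\bar Q_{p\sigma}-M_p/2$. We use the idea of Lieb's spin reflection positivity.\cite{Lieb} Set $\nu_{i\sigma}=\frac12(\hat n_{i\sigma}+\hat n_{N+1-i,\sigma}-1)$ and $y_\sigma=U^{1/2}\nu_\sigma$. Then $\int W\,d\tau=\frac12\|y_\uparrow+y_\downarrow\|^2$, where the scalar product sums over sites and integrates over time. Without the factor $e^{-(y_\uparrow,y_\downarrow)}$, the histories of the two spin species are independent and have the same law. Call its expectation $\bE'$. The half-chains have no diagonal terms, so this law is invariant under the exchange of particles and holes, which reverses both $\xi$ and $y$. Expanding the omitted factor gives
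\[
\bE\,\xi_{p\uparrow}\xi_{p\downarrow}\propto
\sum_{j\ge0}\frac{(-1)^j}{j!}\left\|\bE'[\xi_p\,y^{\otimes j}]\right\|^2\le0,
\]
because the terms with even $j$ vanish and the constant of proportionality is positive. Since $\bar m=\xi_{p\uparrow}-\xi_{p\downarrow}$, it follows that $2\bE\,\xi_{p\sigma}^2\le V_p$. Now $M_+-M_-=1$, and Eq.~(\ref{Friedel}) becomes
\begin{align}
0\le1-\tilde g(\ell)&=\bE\sin^2\pi(\xi_{+\uparrow}-\xi_{-\uparrow})\nonumber\\
&\le\pi^2[V_+(\ell)+V_-(\ell)].
\label{deficit}
\end{align}
By Eq.~(\ref{screen}), $\tilde g(\ell)\to1$ as $\ell\to\infty$, uniformly in $\beta\ge\ell$.

To remove the average over frequencies, take any sequence with $\omega_n\to0$. Passing to a subsequence, we may assume that $n$ is constant or tends to infinity. If $n$ is constant, then $\sum_jjg_j\rho^{j-1}\to(1-\rho)^{-2}$ for every fixed $\rho$, and hence $g_n\to1$. If $n\to\infty$, take $\rho=e^{-\lambda/n}$ with $\lambda>0$, so that $\ell\sim2\pi\lambda/\omega_n\to\infty$. The step functions $\Phi(x)=jg_j/n$, with $j=\lceil nx\rceil$, then have Laplace transforms tending to $\lambda^{-2}$. By the continuity theorem,\cite{Feller} their integrals over bounded intervals tend to those of the function $x$. As the $\Phi$ are nondecreasing, $\Phi(x)\to x$ for every $x>0$, and $g_n=\Phi(1)\to1$. This completes the proof of Eq.~(\ref{main}).

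Equation (\ref{main}) shows that no charging energy, however large, blocks an odd symmetric chain at zero temperature. The conductance has its noninteracting value because the spin is screened. Indeed, Eq.~(\ref{deficit}) with $\ell=\beta$ gives, at every temperature,
\begin{equation}
1-4\pi^2T\chi_s\le g_1\le1,
\end{equation}
where $\chi_s=\int_0^\beta\langle S^z(\tau)S^z\rangle d\tau$ is the spin susceptibility of the sample. Equation (\ref{screen}) implies that the Curie term $T\chi_s$ vanishes as $T\to0$. We did not use half filling or the sign of $W$ in deriving Eqs.~(\ref{Friedel}) and (\ref{screen}). Both hold for even and odd $N$, at any gate voltage, and with any inversion-symmetric diagonal disorder.

Even chains behave differently. For $W=E_C(\sum_i\hat n_i-N)^2$ with any $E_C\ge0$,
\begin{equation}
\lim_{\Gamma\to0}\,\limsup_{T\to0}\,\sup_n\,\cG(\omega_n)=0;\qquad N\ {\rm even}.
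\label{even}
\end{equation}
To see this, note that the isolated even chain has a symmetric one-particle spectrum without a zero level. Its closed shell $|0\rangle$ minimizes both the hopping energy and $W$, and is the unique ground state. In it $Q_{+\uparrow}-Q_{-\uparrow}$ equals an integer $j_0$.

Let $|r\rangle$ be a sample eigenstate with excitation energy $E_r>0$, and put $L=|0\rangle\langle r|$. Equation (\ref{G}) and Duhamel's formula give $\|(e^{it\sh}-e^{it\sh_S})|x\rangle\|^2\le\Gamma|t|$ in the wide-band limit. By the Dyson series in $W$, the real-time evolution $L(t)$ then tends in norm to $e^{-iE_rt}L$ as $\Gamma\to0$. Choose an integrable $f$ such that $\int f(t)e^{-iEt}dt$ equals $1$ at $E=E_r$ and vanishes for $E<E_r/2$. Then $L_f=\int f(t)L(t)\,dt$ tends to $L$ in norm. It lowers the total energy by at least $E_r/2$, so $\langle L_f^\dagger L_f\rangle\le e^{-\beta E_r/2}\|f\|_1^2$. The population $\langle L^\dagger L\rangle$ of every excited state therefore vanishes in the limit of Eq.~(\ref{even}).

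Finally, Eq.~(\ref{Friedel}) and Jensen's inequality give $\tilde g\le\pi^2\langle(Q_{+\uparrow}-Q_{-\uparrow}-j_0)^2\rangle$ for all $\ell$. The monotonicity of $jg_j$ gives $g_n\le3\tilde g$ at $\rho=1-1/n$. This proves Eq.~(\ref{even}). Some restriction on $\Gamma$ is unavoidable here, since a noninteracting even chain is transparent at one particular value of $\Gamma$.\cite{Zeng}

The argument also applies to molecules. Let the sample be any finite bipartite graph with real hoppings and a charging energy $E_C\ge0$. Suppose that the two contact sites lie on the same sublattice and are exchanged by a mirror symmetry. Lanczos tridiagonalization, started from the even and odd contact orbitals, produces two half-chains without diagonal terms, of lengths $M_\pm$. The remaining orbitals have conserved occupations and a symmetric spectrum. They are held fixed in the loop construction, and the particle-hole exchange pairs those of opposite energy. The rest of the proof is unchanged and gives
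\begin{equation}
\lim_{\omega_n\to0}\cG(\omega_n)=\frac{2e^2}{h}\sin^2\frac{\pi(M_+-M_-)}{2}.
\end{equation}
In such molecules both perfect transmission and complete destructive interference persist at every charging energy.

Three limits of the result should be stated. The proof uses wide-band leads and the separate conservation of even and odd electrons. It therefore does not cover a Hubbard repulsion on every site, which is the model of Refs.~\onlinecite{Oguri} and \onlinecite{Hewson}. The frequency is kept at or above $2\pi T$, so we make no claim about the dc limit at fixed temperature. Lastly, the convergence is proved for each fixed sample, and we do not determine the Kondo scale at which it sets in.

To summarize, the conductance of an inversion-symmetric chain with an odd number of sites and arbitrary off-diagonal disorder remains exactly $2e^2/h$ at zero temperature for every charging energy, while that of an even chain vanishes with the contact strength. For this class of interactions the Friedel sum rule and the screening of the spin, which earlier treatments took from Fermi-liquid theory, follow from the Hamiltonian itself.

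\end{document}
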